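# A short proof of the Riesz–Kantorovich–Veksler theorem for pervasive spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilokopytov recently proved that order continuous operators from a pervasive Archimedean ordered vector space into a Dedekind complete vector lattice extend uniquely to the Dedekind completion of the domain, and that they form a Dedekind complete vector lattice. We give a short, self-contained proof of the full result. A single inequality yields both the linearity and the order continuity of the extension.

## 1. Introduction

### Definitions

All spaces are real and all operators are linear. We write $D\uparrow x$ if the nonempty set $D$ is directed upwards with supremum $x$, and define $D\downarrow x$ dually. Such a set is also regarded as a net indexed by itself.

A net $(x_\alpha)$ in an ordered vector space *order converges* to $x$, written $x_\alpha\to x$, if there is a nonempty set $P$ with $\inf P=0$ such that, for each $p\in P$, eventually $-p\le x_\alpha-x\le p$. We call $P$ a *witness*. It need not be directed. An operator is *order continuous* if it preserves order convergence, and $L_{oc}(X,F)$ denotes the space of such operators from $X$ to $F$.

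Let $X$ be a subspace of an ordered vector space $Y$, and put $[0,y]_X=[0,y]\cap X$.

- $X$ is *directed* if $X=X_+-X_+$.
- $X$ is *order dense* in $Y$ if for every $y>0$ there is $u\in X$ with $0<u\le y$.
- An operator $T:X\to F$ is *$Y$-bounded* if $T[0,y]_X$ is order bounded for every $y\in Y_+$. The $Y$-bounded order continuous operators form the space $L^Y_{oc}(X,F)$.

An ordered vector space is *pervasive* if it is an order dense subspace of some vector lattice.

Every directed Archimedean space $E$ has a *Dedekind completion* $E^\delta$ [7, Section 2.1]. This is a Dedekind complete vector lattice containing $E$, in which every $x$ is the supremum of the elements of $E$ below it and the infimum of those above it, both sets being nonempty.

### The theorem

**Theorem** (Bilokopytov [4, Theorems 3.11 and 3.12]). *Let $E$ be a pervasive directed Archimedean ordered vector space, $H\subset E$ an order dense directed subspace, and $F$ a Dedekind complete vector lattice.*

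**(A)** *The restriction maps*
$$L_{oc}(E^\delta,F)\longrightarrow L_{oc}(E,F)\longrightarrow L^E_{oc}(H,F)$$
*are order isomorphisms.*

**(B)** *These three spaces are Dedekind complete vector lattices in which the Riesz–Kantorovich formulas hold. That is, if $X$ is the domain and $h\in X_+$, then*
$$T^+h=\sup T[0,h]_X,\qquad |T|h=\sup\{Tw: w\in X,\ -h\le w\le h\},$$
*and $(S\vee T)h$ and $(S\wedge T)h$ are the supremum and infimum of $\{Su+T(h-u):u\in[0,h]_X\}$. Suprema of bounded increasing nets are computed pointwise on $X_+$.*

**(C)** *For an order bounded operator $T:E\to F$ the following are equivalent.*

- (i) *$T$ is order continuous.*
- (ii) *$e_\alpha\downarrow0$ implies $Te_\alpha\to0$.*
- (iii) *$Q\downarrow0$ implies $\inf_{q\in Q}|Tq|=0$.*
- (iv) *$T^+$ and $T^-$ exist in the space of all operators and are order continuous.*
- (v) *$|T|$ exists in the space of all operators and is order continuous.*
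- (vi) *$T$ has a (unique) order continuous extension $E^\delta\to F$.*

**Corollary** ([4, Corollary 3.15]). *Let $E$ be as above, let $G$ be any directed Archimedean ordered vector space, and let $T:E\to G$ be order bounded. Each of* (i) *and* (ii) *is equivalent to the existence of an order continuous extension $E^\delta\to G^\delta$. So is* (iii) *if $G$ is a lattice. The extension is unique, and it is positive if and only if $T$ is.*

### Previous work

For vector lattices these results are due to Riesz, Kantorovich, Ogasawara and Veksler; see [2, Chapter 1], especially Theorems 1.56, 1.57 and 1.65. For domains with the Riesz decomposition property, the Riesz–Kantorovich formulas are in [3, Theorem 1.59], and Hauser and Kalauch [6] generalized Ogasawara's theorem. For pervasive domains, the only proof I know is the one in [4], which builds on the convergence theory of [5].

### What is new

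The contribution is a simpler proof. Like the classical proofs and [4], it starts from the function $\tau(x)=\sup T[0,x]_X$. In [4], additivity and continuity of $\tau$ are proved by two different arguments. We observe that the additivity argument, run on directed sets in place of points, proves
$$\tau(x+y)\le\sup\tau(A)+\sup\tau(B)\qquad\text{whenever }A\uparrow x\text{ and }B\uparrow y. \tag{1}$$
Additivity is the case $A=\{x\}$, $B=\{y\}$. Continuity is the case $B=\{0\}$. Proving (1) directly on the lattice $E^\delta$ removes three parts of the earlier proof.

1. **The separate continuity argument.** We need neither the second half of [4, Lemma 3.10] nor the approximation from above on which it rests [4, Corollary 3.2].
2. **The comparison of two convergences.** To pass from monotone nets to arbitrary nets, [4] uses the theorem that order convergence and directed order convergence agree on pervasive spaces [5, Proposition 3.9]. We make this passage only in a lattice, where it amounts to taking finite infima.
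3. **The transfer machinery.** We do not need the abstract isomorphism lemma [4, Lemma 2.30] or the supporting theory of full and monotone closed spaces of operators.

We retain one approximation lemma, Lemma 1 below. It is known ([5, Proposition 3.3]; compare the Zorn argument of [7, Lemma 3.7.11]), and we prove it in full. Beyond elementary vector lattice arithmetic, we use only Zorn's lemma and the existence of Dedekind completions.

## 2. The inequality

In this section $L$ and $F$ are Dedekind complete vector lattices and $X$ is an order dense subspace of $L$. Suprema of subsets of $X$ are taken in $L$. A set $D$ is *subordinate* to a set $A$ if every element of $D$ lies below some element of $A$.

**Lemma 1.** *If $A\subset L_+$ and $A\uparrow x$, then there is $D\subset X_+$, subordinate to $A$, with $D\uparrow x$.*

*Proof.* Consider the upward directed subsets of $X_+$ subordinate to $A$, such as $\{0\}$. By Zorn's lemma there is a maximal one, $D$. Put $s=\sup D\le x$.

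Suppose $s\ne x$. Then $a\not\le s$ for some $a\in A$, so there is $u\in X$ with $0<u\le(a-s)^+$. For every $d\in D$,
$$d+u\le d+(a-d)^+=d\vee a.$$
Since $A$ is directed, $D+u$ is subordinate to $A$. The set $D\cup(D+u)$ is directed, because $D+u$ is directed and cofinal in it. Maximality gives $D+u\subset D$, so $s+u\le s$, a contradiction. ∎

**Proposition 2.** *Let $T:X\to F$ be $L$-bounded, and suppose that*
$$Th\le\sup TD\qquad\text{whenever }D\subset X_+\text{ and }D\uparrow h\in X. \tag{2}$$
*Then the function $\tau(x)=\sup T[0,x]_X$ on $L_+$ extends to a positive order continuous operator $T^\sharp:L\to F$.*

*Proof.* We first prove (1) for $A,B\subset L_+$. Let $h\in[0,x+y]_X$ and write $h=x'+y'$, where
$$x'=h\wedge x\le x,\qquad y'=(h-x)^+\le y.$$
Then $\{a\wedge x':a\in A\}\uparrow x'$ and $\{b\wedge y':b\in B\}\uparrow y'$. Lemma 1 gives sets $C,D\subset X_+$, subordinate to $A$ and $B$ respectively, with $C\uparrow x'$ and $D\uparrow y'$. Since $C+D\uparrow h$, condition (2) gives
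$$Th\le\sup T(C+D)\le\sup\tau(A)+\sup\tau(B).$$
Taking the supremum over $h$ proves (1).

The function $\tau$ is positive, increasing and positively homogeneous. It is superadditive because $[0,x]_X+[0,y]_X\subset[0,x+y]_X$. By (1) with $A=\{x\}$ and $B=\{y\}$, it is additive. Hence $T^\sharp(x-y)=\tau(x)-\tau(y)$, for $x,y\in L_+$, defines a positive operator on $L$.

By (1) with $B=\{0\}$, we have $T^\sharp A\uparrow T^\sharp x$ whenever $A\subset L_+$ and $A\uparrow x$. This implies order continuity. Indeed, let $P$ witness $z_\alpha\to0$ in $L$, and fix $p_0\in P$. Replacing $P$ by the set of finite infima $p_0\wedge p_1\wedge\dots\wedge p_n$ with $p_i\in P$, we may assume $P\downarrow0$ and $P\subset[0,p_0]$. Then $p_0-P\uparrow p_0$, so $T^\sharp P\downarrow0$. Thus $T^\sharp P$ witnesses $T^\sharp z_\alpha\to0$. ∎

## 3. Proof of the theorem

Put $L=E^\delta$, and let $X$ be any of $H$, $E$, $L$. Since $X$ is directed, the operators $X\to F$ form an ordered vector space. We begin with three known facts, with proofs for completeness.

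**(a) $X$ is order dense in $L$** (cf. [5, Theorem 3.5]). It suffices to treat $X=E$. Let $V$ be a vector lattice in which $E$ is order dense, and let $0<x\in L$. Choose $b\in E$ with $b\le x$ and $b\not\le0$. Then choose $u\in E$ with $0<u\le b^+$ in $V$. Every $g\in E$ with $g\ge x$ dominates $b$ and $0$, and hence $u$. Taking the infimum over such $g$ gives $u\le x$.

**(b) The inclusion $X\to L$ is order continuous.** A set with infimum $0$ in $X$ has infimum $0$ in $L$. Otherwise (a) would give it a lower bound $u>0$ in $X$.

**(c) An operator $T:X\to F$ satisfying (ii) is order bounded** (the idea is from [1]). For $e\in X_+$, let
$$Q=\{q\in X:q\ge\varepsilon e\text{ for some }\varepsilon>0\}.$$
Since $X$ is Archimedean, $Q\downarrow0$. By (ii), $T$ maps some tail $\{q\in Q:q\le q_0\}$ into an order interval. This tail contains $\varepsilon e+\varepsilon[0,e]$ for some $\varepsilon>0$, so $T[0,e]$ is order bounded.

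Order continuous operators satisfy (ii), and every element of $L$ lies below an element of $E$. So by (c), the three spaces in the theorem are exactly the spaces $L^L_{oc}(X,F)$ for $X=L,E,H$.

### Proof of (C)

We prove the equivalences for every $L$-bounded $T:X\to F$. Part (C) is the case $X=E$.

The implication (i)⇒(ii) is immediate. For (ii)⇒(iii), note that each element of a witness for the convergence of $(Tq)_{q\in Q}$ to $0$ dominates some $|Tq|$.

Assume (iii). If $D\subset X_+$ and $D\uparrow h\in X$, then $h-D\downarrow0$, so
$$Th-\sup TD\le\inf_{d\in D}|T(h-d)|=0.$$
Thus $T$ satisfies (2), and by symmetry so does $-T$. Proposition 2 gives order continuous operators $T^\sharp$ and $(-T)^\sharp$ on $L$.

The restriction $T^\sharp|_X$ dominates $0$ and $T$. If an operator $U$ also dominates $0$ and $T$, then $Uh\ge Uk\ge Tk$ for all $h\in X_+$ and $k\in[0,h]_X$, so $U\ge T^\sharp|_X$. The same applies to $-T$. Therefore
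$$T^+=T^\sharp|_X,\qquad T^-=(-T)^\sharp|_X. \tag{3}$$
With (b), this proves (iv). Translation invariance of the order gives $T^+-T=T^-$, so $T^\sharp-(-T)^\sharp$ extends $T$. This proves existence in (vi). Uniqueness is shown in the proof of (A).

Next, (vi)⇒(i) follows from (b). The implication (iv)⇒(v) follows from
$$T\vee(-T)=2T^+-T=T^++T^-.$$
Finally, (v)⇒(ii) holds because $|Te|\le|T|e$ for $e\in X_+$. ∎

### Proof of (A)

By (b) and (c), restriction maps $L_{oc}(L,F)$ into $L^L_{oc}(X,F)$. It is onto by the extension just constructed.

Suppose $S\in L_{oc}(L,F)$ and $S|_X\ge0$. For $x\in L_+$, Lemma 1 with $A=\{x\}$ gives $D\subset X_+$ with $D\uparrow x$. Then $Sx$ is the order limit of the positive net $(Sd)_{d\in D}$, so $Sx\ge0$. Thus $S\ge0$ if and only if $S|_X\ge0$. Applying this to $\pm S$ shows that restriction is injective.

So the restrictions from $L$ to $E$ and from $L$ to $H$ are order isomorphisms. Hence so is the restriction from $E$ to $H$. ∎

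### Proof of (B)

By (3), the space $L^L_{oc}(X,F)$ contains the positive part of each of its elements, and $T^+h=\sup T[0,h]_X$. It is therefore a vector lattice. The other formulas follow from
$$S\vee T=T+(S-T)^+,\qquad S\wedge T=-\big((-S)\vee(-T)\big),\qquad |T|=2T^+-T,$$
where for the last one we substitute $w=2u-h$ with $u\in[0,h]_X$.

Let $(T_\alpha)$ be an increasing net in this lattice with upper bound $U$. Passing to a tail and translating, we may assume $T_\alpha\ge0$. The map $h\mapsto\sup_\alpha T_\alpha h$ is positively homogeneous on $X_+$, and it is additive because the net is increasing. So it extends to an operator $T$ with $0\le T\le U$.

Since $U$ is $L$-bounded and satisfies (ii), the same is true of $T$. Hence $T\in L^L_{oc}(X,F)$, and $T=\sup_\alpha T_\alpha$. This proves Dedekind completeness and the pointwise formula. ∎

### Proof of the corollary

The inclusion $G\to G^\delta$ preserves all existing infima, since each element of $G^\delta$ is a supremum of elements of $G$. So a witness in $G$ is a witness in $G^\delta$. Conversely, if $P\subset G^\delta$ witnesses that a net in $G$ converges to $0$, then
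$$\{g\in G:g\ge p\text{ for some }p\in P\}$$
has infimum $0$ and is a witness in $G$.

Thus (i) and (ii) are unchanged when $T$ is regarded as a map into $G^\delta$. If $G$ is a lattice, the inclusion also preserves moduli, so (iii) is unchanged too. Now apply (A) and (C) with $F=G^\delta$. ∎

## 4. Two by-products

**A one-sided criterion.** For an $L$-bounded $T:X\to F$, condition (2) holds if and only if $T^+$ exists and is order continuous. The forward direction is Proposition 2 together with the argument for (3). Conversely, if $D\subset X_+$ and $D\uparrow h\in X$, then
$$Th-\sup TD\le T(h-d)\le T^+(h-d)\to0.$$

**Automatic boundedness.** In (C), order boundedness needs to be assumed only with condition (iii). Each of the other five conditions implies (ii) by an argument that does not use boundedness, and (ii) implies boundedness by (c).
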